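\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Var}{Var}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\dP}{\mathbb{C}P^2\#2\overline{\mathbb{C}P^2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-Einstein metrics near Ricci solitons]{Quasi-Einstein metrics near Ricci solitons and the two-point blow-up of $\mathbb{C}P^2$}
\author{Claude}
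\date{Autonomous unpublished manuscript}
\keywords{Quasi-Einstein, gradient Ricci soliton, Einstein warped product, toric surface}
\subjclass[2020]{Primary 53C25; Secondary 53C55, 58J50}

\begin{abstract}
The quasi-Einstein metrics of L\"u, Page and Pope form families, parameterized by the dimensional parameter $m$, which end at the Koiso--Cao solitons. We show that such a family exists for large $m$ near every compact shrinking Ricci soliton which is nondegenerate relative to a compact group of isometries, and we prove that the Wang--Zhu soliton on $\dP$ is nondegenerate in this sense. Thus $\dP$ carries nontrivial quasi-Einstein metrics for all sufficiently large $m$. This answers an existence question of Batat, Hall, Jizany and Murphy and gives new Einstein warped products. We also show that the conformally K\"ahler ansatz proposed for these metrics has no nontrivial solution for any $m$.
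\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A smooth metric measure space (SMMS) $(M^n,g,e^{-\phi}\dvol_g,m)$ is quasi-Einstein if
\begin{equation}
\label{eqn:qe}
\Ric+\nabla^2\phi-\frac1m\,d\phi\otimes d\phi=\lambda g
\end{equation}
for a constant $\lambda$, and it is nontrivial if $\phi$ is not constant. For integers $m\geq2$ these spaces are the bases of Einstein warped products with $m$-dimensional fibers, and for $m=\infty$ they are gradient Ricci solitons. One would like to know when the passage $m\to\infty$ between the two equations is realized by actual solutions.

Case~\cite[Section~5.4]{Case} exhibited compact examples of this behavior. He showed that the metrics of L\"u, Page and Pope~\cite{LPP} on $S^2$-bundles over K\"ahler--Einstein manifolds form families with $m\in(1,\infty]$, whose last members are the solitons of Koiso~\cite{Koiso} and Cao~\cite{Cao}. The construction was extended to other bundles by Hall~\cite{Hall} and by Huang, Murphy and Phan~\cite{HMP}. In all of these examples, as in those of B\"ohm~\cite{Bohm}, the equation~\eqref{eqn:qe} reduces to ordinary differential equations.

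The first soliton beyond the reach of such methods occurs in dimension four. By~\cite{Tian,TianZhu}, there are exactly two compact non-Einstein K\"ahler--Ricci solitons in this dimension: the Koiso--Cao soliton, and the soliton of Wang and Zhu~\cite{WangZhu} on $\dP$. No formula is known for the second. Batat, Hall, Jizany and Murphy~\cite{BHJM} proved that the L\"u--Page--Pope metrics are conformally K\"ahler and asked for analogous quasi-Einstein metrics on $\dP$. Hall and Murphy~\cite{HMnum} found approximate conformally K\"ahler solutions numerically, and recorded the existence of any nontrivial quasi-Einstein metric on this manifold as an open problem. Toric Einstein four-manifolds have recently been studied in depth by Li and Sun~\cite{LiSun}, but to our knowledge this problem has remained open.

Our main result, Theorem~\ref{thm:main}, solves it: \emph{for every sufficiently large real $m$, the manifold $\dP$ carries a nontrivial solution of~\eqref{eqn:qe} with $\lambda=1$, and these solutions converge smoothly to the Wang--Zhu soliton as $m\to\infty$.} Together with Case's result, this shows that every compact non-Einstein K\"ahler--Ricci soliton of dimension four is a limit of nontrivial quasi-Einstein metrics. It also gives Einstein warped products on $(\dP)\times S^m$ for all large integers $m$. We prove in addition that the conformally K\"ahler ansatz of~\cite{BHJM,HMnum} has no nontrivial solution on this manifold for any $m$ (Proposition~\ref{prop:no_ansatz}). We do not obtain existence in the whole range $m>1$, and our lower bound on $m$ is not effective.

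The existence proof begins with a deformation theorem, valid in all dimensions, for solitons without invariant infinitesimal deformations (Theorem~\ref{thm:deform}). This is an application of the implicit function theorem in the framework of Podest\`a and Spiro~\cite{PS}. The main work is to verify its hypothesis for a metric which is not known explicitly. We reduce the hypothesis to the statement that $2$ is not an eigenvalue of the weighted Laplacian of the \emph{reversed} measure $e^{f}\dvol$, where $f$ is the soliton potential. We then show that on invariant functions the first positive eigenvalue lies below $2$ and the next lies above it. The only numerical input is the evaluation of a few explicit functions of one variable.

The article is organized as follows.

In Section~\ref{sec:background}, we collect the facts we need about quasi-Einstein SMMS and the Wang--Zhu soliton.

In Section~\ref{sec:deform}, we prove the deformation theorem and the spectral criterion for K\"ahler surfaces.

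In Section~\ref{sec:spectrum}, we derive pointwise bounds for the Wang--Zhu metric and use them to verify the criterion.

In Section~\ref{sec:examples}, we obtain the new metrics and rule out the conformally K\"ahler ansatz.

\section{Background}
\label{sec:background}

All manifolds are closed and connected. We write $\delta_\phi=e^\phi\circ\delta\circ e^{-\phi}$ for the weighted divergence and $\Delta_\phi=\Delta-\nabla_{\nabla\phi}$ for the weighted Laplacian, where $\Delta=\tr\nabla^2$.

\subsection{Quasi-Einstein SMMS}

By a theorem of Kim and Kim~\cite{KimKim} (see also~\cite[Section~4.2]{Case}), a solution of~\eqref{eqn:qe} with $0<|m|<\infty$ has a characteristic constant $\mu$, determined by
\begin{equation}
\label{eqn:mu}
\Delta_\phi\phi=m\bigl(\lambda-\mu e^{2\phi/m}\bigr).
\end{equation}
If $m$ is a positive integer and $(F^m,g_F)$ satisfies $\Ric=\mu g_F$, then $g\oplus e^{-2\phi/m}g_F$ is Einstein with constant $\lambda$.

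We seek solutions with $\lambda=\mu=1$. Put $\varepsilon=1/m$ and
\[
E=\Ric+\nabla^2\phi-\varepsilon\,d\phi\otimes d\phi-g,\qquad
N=\Delta_\phi\phi+\frac{e^{2\varepsilon\phi}-1}{\varepsilon},\qquad Q=\tr E+N .
\]
These are analytic in $\varepsilon$, including at $\varepsilon=0$. The weighted Bianchi identity~\cite[Section~4.1]{Case} takes the form
\begin{equation}
\label{eqn:bianchi}
\delta_\phi E=\tfrac12\,dQ-\varepsilon N\,d\phi .
\end{equation}

\subsection{Shrinking Ricci Solitons}

By a \emph{soliton} $(M,g,f)$ we mean a solution of $E=0$, $N=0$ with $\varepsilon=0$; that is,
\begin{equation}
\label{eqn:soliton}
\Ric+\nabla^2f=g,\qquad \Delta_ff=-2f .
\end{equation}
Every compact gradient shrinking soliton can be so normalized. Let $L=\Delta_f+2\Rm$ act on symmetric two-tensors, with the convention $\Rm(g)=\Ric$, and let $\mD$ be the symmetrized covariant derivative on one-forms. The linearizations of $E$ and $Q$ at a soliton in the direction $(\dot g,\dot\phi)=(h,\psi)$ are
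\begin{equation}
\label{eqn:linear}
\begin{aligned}
\dot E&=-\tfrac12Lh+\mD\delta_fh+\nabla^2(\psi-\tfrac12\tr h),\\
\dot Q&=\delta_f\delta_fh+2(\Delta_f+1)(\psi-\tfrac12\tr h);
\end{aligned}
\end{equation}
see~\cite[Section~3]{PS} and~\cite[Section~4.3]{Case}.

The space of symmetric two-tensors is the $L^2(e^{-f})$-orthogonal sum of $\ker\delta_f$ and the image of $\mD$. Since $\dot E=0$ for variations by diffeomorphisms, $L$ preserves the image of $\mD$. Being self-adjoint, it also preserves $\ker\delta_f$. Finally, $\Delta_f+1$ is invertible on functions, because $\Delta_f\psi=-\psi$ and the Bochner formula force $\nabla^2\psi=0$.

\subsection{The Wang--Zhu Soliton}
\label{sec:wz}

We recall the toric description of this soliton~\cite{WangZhu,Donaldson}. Its moment polygon is the pentagon $P\subset\bR^2$ on which the functions
\[ \ell_1,\dots,\ell_5=1+x_1,\quad1-x_1,\quad1+x_2,\quad1-x_2,\quad1-t \]
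are nonnegative, where $t=x_1+x_2$. Write $\ell_i=1+\nu_i\cdot x$, and let $D$ denote Euclidean differentiation in $x$. Over the interior of $P$,
\[ g=S_{ij}\,dx_i\,dx_j+H^{ij}\,d\theta_i\,d\theta_j,\qquad S=D^2w,\quad H=S^{-1}, \]
where $w-\frac12\sum\ell_i\log\ell_i$ is smooth on $P$. The matrix $H$ is smooth on $P$, it annihilates $\nu_i$ along the edge $\ell_i=0$, and $\det H/\prod\ell_i$ is smooth and positive on $P$. Smooth torus-invariant functions on $M$ are the smooth functions on $P$, and $\dvol$ pushes forward to a constant multiple of $dx$.

The potential is $f=-at$, where $a$ is determined by $\int_Pte^{at}dx=0$, and the soliton equation is
\begin{equation}
\label{eqn:ma}
\log\det S=2(x\cdot Dw-w)-f+\text{const}.
\end{equation}
Differentiating gives $\partial_i(e^{-f}H^{ij})=-2x_je^{-f}$. Hence, for torus-invariant $\chi$,
\begin{equation}
\label{eqn:lap}
\Delta_f\chi=\tr(HD^2\chi)-2x\cdot D\chi .
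\end{equation}
By uniqueness~\cite{TianZhu}, exchanging the indices $1$ and $2$ is a holomorphic isometry. Together with the torus it generates a compact group $K_0$.

The pushforward of $dx$ by $t$ is $(2-|t|)\,dt$ on $[-2,1]$. Therefore
\begin{equation}
\label{eqn:moments}
Z_j(c):=\int_P(-t)^je^{-ct}dx=\sum_{k\geq0}\frac{c^k}{k!}\,c_{j+k},\qquad c_k=\frac{2^{k+2}+(-1)^k(k+3)}{(k+1)(k+2)}>0 .
\end{equation}
The function $Z_1$ is increasing and $Z_1(-a)=0$. Since $Z_1(-0.43)=0.0065\ldots$ and $Z_1(-0.44)=-0.0072\ldots$, we have
\begin{equation}
\label{eqn:a}
0.43<a<0.44 .
\end{equation}

\section{Deforming Ricci Solitons}
\label{sec:deform}

\subsection{The Deformation Theorem}

\begin{defn}
Let $K$ be a compact group of isometries of a soliton $(M,g,f)$. The soliton is \emph{$K$-nondegenerate} if the only $K$-invariant symmetric two-tensor $h$ with $\delta_fh=0$ and $Lh=0$ is $h=0$.
\end{defn}

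\begin{thm}
\label{thm:deform}
Let $(M^n,g,f)$ be a $K$-nondegenerate soliton. There is an $m_0$ such that for every real $m$ with $|m|\geq m_0$ there is a smooth $K$-invariant quasi-Einstein SMMS $(M,g_m,e^{-\phi_m}\dvol,m)$ with $\lambda=\mu=1$. The pair $(g_m,\phi_m)$ depends analytically on $1/m$ in $C^{3,\alpha}$, and converges to $(g,f)$ in $C^\infty$ as $|m|\to\infty$.
\end{thm}

\begin{proof}
Fix $\alpha\in(0,1)$. All spaces below consist of $K$-invariant objects. Let $\mZ^{k,\alpha}$ be the kernel of $\delta_f$ on $C^{k,\alpha}$ symmetric two-tensors, and let $\Pi$ be the projection onto it along the image of $\mD$. Evaluating $E$ and $Q$ at $(g+h,f+\psi,\varepsilon)$ defines an analytic map
\[ (h,\psi,\varepsilon)\longmapsto(\Pi E,Q) \]
from a neighborhood of the origin in $\mZ^{3,\alpha}\times C^{3,\alpha}\times\bR$ to $\mZ^{1,\alpha}\times C^{1,\alpha}$. By~\eqref{eqn:linear}, its derivative in $(h,\psi)$ at the origin is
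\[ (h,\psi)\longmapsto\bigl(-\tfrac12Lh,\ 2(\Delta_f+1)(\psi-\tfrac12\tr h)\bigr). \]
The operator $L$ is elliptic and self-adjoint, preserves both summands of the splitting, and is injective on $\mZ^{3,\alpha}$. So this derivative is an isomorphism, and the implicit function theorem gives an analytic curve $(h_\varepsilon,\psi_\varepsilon)$ through the origin along which $\Pi E=0$ and $Q=0$.

We claim that $E=0$ for small $\varepsilon$. Since $E$ lies in the image of $\mD$, the elliptic estimate for $\delta_f\mD$ gives $\|E\|_{C^{1,\alpha}}\leq C\|\delta_fE\|_{C^{0,\alpha}}$. Since $Q=0$, the identity~\eqref{eqn:bianchi} reads $\delta_\phi E=\varepsilon(\tr E)\,d\phi$, computed with $(g+h_\varepsilon,f+\psi_\varepsilon)$. This pair tends to $(g,f)$, so $\|\delta_fE\|_{C^{0,\alpha}}\leq o(1)\|E\|_{C^{1,\alpha}}$ as $\varepsilon\to0$. The claim follows, and then $N=0$ as well.

Our solution satisfies the quasilinear system $E-\mD\delta_fh=0$, $Q-\delta_f\delta_fh=0$. By~\eqref{eqn:linear} this system is elliptic near $(g,f)$, so the solution is smooth. Repeating the argument in $C^{k,\alpha}$ and using local uniqueness gives convergence in every $C^k$.
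\end{proof}

\subsection{A Criterion for K\"ahler Surfaces}

On a K\"ahler surface, nondegeneracy becomes a question about functions. It involves $\Delta_{-f}=\Delta+\nabla_{\nabla f}$, which is self-adjoint for the measure $e^f\dvol$.

\begin{prop}
\label{prop:criterion}
Let $(M^4,g,J,f)$ be a K\"ahler soliton with $H^1(M,T^{1,0}M)=0$, and let $K$ be a compact group of holomorphic isometries containing the flow of $J\nabla f$. If $2$ is not an eigenvalue of $-\Delta_{-f}$ on $K$-invariant functions, then the soliton is $K$-nondegenerate.
\end{prop}

\begin{proof}
Let $h$ be $K$-invariant with $\delta_fh=0$ and $Lh=0$. The operator $L$ preserves the splitting $h=h_++h_-$ into $J$-invariant and $J$-anti-invariant parts, so $Lh_\pm=0$.

Regard the $(0,2)$-part $\beta$ of $h_-$ as a $T^{1,0}M$-valued $(0,1)$-form, and let $\Box_f$ be the $\bar\partial$-Laplacian for the measure $e^{-f}\dvol$. Commuting derivatives in a unitary frame and using~\eqref{eqn:soliton} gives (cf.~\cite{HMvar})
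\begin{align*}
\Box_f\beta&=-(\nabla_c-f_c)\nabla_{\bar c}\beta+\beta-\Rm(\beta),\\
\Delta_f\beta&=2(\nabla_c-f_c)\nabla_{\bar c}\beta-2\beta+\mL_X\beta,
\end{align*}
where $X=\nabla^{0,1}f-\nabla^{1,0}f$ is a constant multiple of $J\nabla f$. Invariance gives $\mL_X\beta=0$, so $2\Box_f\beta=-L\beta=0$. Since $H^1(M,T^{1,0}M)=0$, Hodge theory gives $h_-=0$.

Thus $\sigma=h(J\cdot,\cdot)$ is a real $(1,1)$-form. Let $d_f^*$ be the weighted adjoint of $d$, and put $\Delta_{H,f}=dd_f^*+d_f^*d$. The Weitzenb\"ock formula of Hall and Murphy~\cite{HMstab} (see also~\cite[Section~2]{NO}) states that $-L$ corresponds to $\Delta_{H,f}-2$ on $(1,1)$-forms. Hence $\Delta_{H,f}\sigma=2\sigma$, and also $d_f^*\sigma=0$.

The map $e^{-f}{*}$ intertwines $\Delta_{H,f}$ and $\Delta_{H,-f}$. So $\eta=e^{-f}{*}\sigma$ is a closed real $(1,1)$-form with $\Delta_{H,-f}\eta=2\eta$. In particular $\eta$ is exact, and so $\eta=dd^c\psi$ for a $K$-invariant function $\psi$. Since $\nabla f$ is holomorphic, $\Delta_{H,-f}=dd^*+d^*d-\mL_{\nabla f}$ commutes with $dd^c$. Therefore $\Delta_{-f}\psi+2\psi$ is constant, and we may assume that it vanishes. The hypothesis gives $\psi=0$, whence $h=0$.
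\end{proof}

\section{The Spectrum of the Wang--Zhu Soliton}
\label{sec:spectrum}

In this section $(M,g,f)$ is the Wang--Zhu soliton.

\subsection{Pointwise Estimates}

Our first lemma uses the fact that $S/\sqrt{\det S}$ is a weighted harmonic map into the hyperbolic plane, a structure familiar from toric Einstein metrics (cf.~\cite{LiSun}). The upper bounds are in the spirit of Klartag's estimates for moment measures~\cite{Klartag}.

\begin{lem}
\label{lem:upper}
In the interior of $P$ we have $S_{12}\geq0$ and $H^{ii}\leq1-x_i^2$ for $i=1,2$.
\end{lem}

\begin{proof}
Differentiating~\eqref{eqn:ma} twice gives $\Delta_fS=2S+H^{ik}(\partial_iS)H(\partial_kS)$, where $\Delta_f$ acts on each entry. Equivalently, $\delta_f(S^{-1}dS)=2I$. Taking the trace,
\begin{equation}
\label{eqn:logdet}
\Delta_f\log\det S=4 .
\end{equation}
So $\hat S=S/\sqrt{\det S}$ satisfies $\delta_f(\hat S^{-1}d\hat S)=0$. Let $Y_1,Y_2$ be an $S$-orthonormal frame on $P$. The matrix $\hat S^{-1}Y_j(\hat S)$ is tracefree and $\hat S$-self-adjoint, so it has real eigenvalues $\pm\lambda_j$ and square $\lambda_j^2I$. With $\Lambda=\lambda_1^2+\lambda_2^2$, we obtain
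\[ \Delta_f\hat S=\Lambda\hat S,\qquad|\nabla\hat S_{22}|^2\leq\Lambda\hat S_{22}^2 . \]

The entry $S_{12}$ is the sum of $\frac{1}{2(1-t)}$ and a bounded function, and $\det S\to\infty$ at $\partial P$. Hence $\liminf\hat S_{12}\geq0$ at $\partial P$. Also $\Delta_f\hat S_{12}\leq0$ wherever $\hat S_{12}<0$. The strong maximum principle gives $\hat S_{12}\geq0$.

Next, $\Delta_f\log\hat S_{22}\geq0$ and $H^{11}=\hat S_{22}/\sqrt{\det S}$, so $\Delta_f\log H^{11}\geq-2$. Since $H^{11}=|\nabla x_1|^2$ is smooth on $M$, this holds at all points of $M$ where $H^{11}>0$. Fix $c>1$, and let $\gamma$ be the maximum of $H^{11}/(c^2-x_1^2)$ on $M$. At a maximum point, \eqref{eqn:lap} gives
\[ 0\geq-2-\Delta_f\log(c^2-x_1^2)=2(\gamma-1)\frac{c^2+x_1^2}{c^2-x_1^2}. \]
Thus $\gamma\leq1$, and we let $c\to1$. The bound for $H^{22}$ follows by symmetry.
\end{proof}

The lower bound comes from a comparison with Guillemin's metric. The first-order condition at a minimum determines $S$ in one direction, and this turns the second-order condition into a bound on the determinant.

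\begin{lem}
\label{lem:lower}
On $P$ we have $\det H\geq0.49\,e^{(1-a)t}(1-t)(1-x_1^2)(1-x_2^2)$.
\end{lem}

\begin{proof}
Put
\[ \Phi=\frac12\sum(\ell_i-1-\log\ell_i)\geq0,\qquad U=\frac12\sum\frac{\nu_i\otimes\nu_i}{\ell_i}. \]
Then $e^{-2\Phi}=e^t\prod\ell_i$ and $D\Phi=Ux$. Moreover $D^2\Phi=\frac12\sum\ell_i^{-2}\nu_i\otimes\nu_i\geq\frac13U$, because $\ell_i\leq3$. Since $\det U=(4-2t-|x|^2)/(2\prod\ell_i)$,
\[ q:=-f+2\Phi-\log\det U=\log2-(1-a)t-\log(4-2t-|x|^2). \]
Using $|x|^2\geq t^2/2$, we find
\[ x\cdot Dq=-(1-a)t+\frac{2t+2|x|^2}{4-2t-|x|^2}\geq-\Bigl(\frac12-a\Bigr)t+\frac{t^2(2+t/4)}{4-2t-t^2/2}. \]
By~\eqref{eqn:a}, the right side is nonnegative for $t\leq0$ and at least $t^2/2-0.07t$ for $t\geq0$. Integrating along rays from the origin, we conclude that on the interior of $P$
\begin{equation}
\label{eqn:q}
x\cdot Dq\geq-0.0025,\qquad q\geq\log\tfrac12-0.005 .
\end{equation}

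Let $\Psi=-f+\log\det H$. By~\eqref{eqn:ma} and~\eqref{eqn:logdet}, $D\Psi=-2Sx$ and $\Delta_f\Psi=2f-4$. For $\gamma>1$, the function $\Psi+2\gamma\Phi$ tends to $+\infty$ at $\partial P$, so it has a minimum at an interior point $x$. Let $\sigma=\gamma^2\det H\det U$ at this point. We claim that $\sigma\geq0.9925$.

If $x=0$, the Hessian condition at the minimum is $S\leq\gamma U$, so $\sigma\geq1$. Suppose that $x\neq0$. Then $Sx=\gamma Ux$, and hence $\gamma H=U^{-1}+(\sigma-1)Y\otimes Y$, where $Y$ is a $U$-unit vector which is $U$-orthogonal to $x$. By~\eqref{eqn:lap}, the condition $\Delta_f(\Psi+2\gamma\Phi)\geq0$ implies
\[ \tr(\gamma HD^2\Phi)\geq2-f+2U(x,x). \]
Differentiating $D\Phi=Ux$ gives $\tr(U^{-1}D^2\Phi)=2+x\cdot D\log\det U$. Therefore
\[ (\sigma-1)D^2\Phi(Y,Y)\geq x\cdot Dq . \]
The claim follows from~\eqref{eqn:q} and $D^2\Phi(Y,Y)\geq\frac13$.

At the minimum point,
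\[ e^{\Psi+2\gamma\Phi}\geq e^{\Psi+2\Phi}=\gamma^{-2}\sigma e^q\geq0.49\,\gamma^{-2}. \]
Letting $\gamma\to1$ gives $e^\Psi\geq0.49\,e^{-2\Phi}$ everywhere, which is the assertion.
\end{proof}

We use these bounds only on the triangle $P\cap\{t<0\}$. There we set
\[ \tau=-t\in(0,2),\qquad\rho=2-\tau,\qquad s=x_1-x_2\in[-\rho,\rho], \]
and we write $S_{ss}=S(\partial_s,\partial_s)$, where $\partial_s=\frac12(\partial_1-\partial_2)$.

\begin{cor}
\label{cor:k}
In the interior of the triangle,
\[ 0<k:=\frac{\rho^2-s^2}{\rho}\,S_{ss}\leq\bar k(\tau):=\frac{2e^{0.57\tau}}{0.49(1+\tau)(2+\tau)} . \]
The function $\bar k$ is decreasing and greater than $1$ on $[0,2]$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:upper} gives
\[ S_{ss}\leq\frac{S_{11}+S_{22}}4=\frac{H^{11}+H^{22}}{4\det H}\leq\frac{4-\tau^2-s^2}{8\det H}. \]
Now apply Lemma~\ref{lem:lower} and~\eqref{eqn:a}, together with
\[ (1-x_1^2)(1-x_2^2)=\frac{(\rho^2-s^2)((2+\tau)^2-s^2)}{16},\qquad\frac{4-\tau^2-s^2}{(2+\tau)^2-s^2}\leq\frac{\rho}{2+\tau}. \]
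Finally, $(\log\bar k)'\leq0.57-\frac13-\frac14<0$ and $\bar k(2)>1.06$.
\end{proof}

\subsection{An Integral Estimate}

Let $A=-\Delta_f$. For a torus-invariant function $\chi$, let $T=D^2\chi$ and $|T|^2=\tr(HTHT)$. The following is the toric form of the K\"ahler Bochner formula.

\begin{lem}
\label{lem:bochner}
If $\chi\in C^2(M)$ is torus-invariant, then
\[ \int_P|T|^2e^{-f}dx\leq\int_P(A\chi)(A\chi-2\chi)\,e^{-f}dx . \]
\end{lem}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $\chi$ is smooth. The expression $H^{ij}\partial_iH^{kl}$ is totally symmetric in $j,k,l$. Using this and~\eqref{eqn:lap}, the vector field $V=HTH\,D\chi$ satisfies
\[ e^f\partial_i(e^{-f}V^i)=|T|^2+\lp\nabla(\Delta_f+2)\chi,\nabla\chi\rp . \]
Since $V$ is tangent to $\partial P$, integration gives the result, with equality.
\end{proof}

We also use the Brascamp--Lieb inequality~\cite{BL}: if $e^{-V}d\tau$ is a probability measure on an interval and $V''>0$, then $\Var G\leq\mathbb E[(G')^2/V'']$ for every locally Lipschitz, square-integrable $G$.

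\begin{prop}
\label{prop:pencil}
Let $W=2\max\{f,0\}$. For $0<\kappa\leq1$, the equation
\begin{equation}
\label{eqn:pencil}
(A-2)\chi=\kappa W\chi
\end{equation}
has no nonzero $K_0$-invariant solution.
\end{prop}

\begin{proof}
A solution $\chi$ is $C^2$ on $M$ and smooth where $t\neq0$. Put $b=\kappa a$, so that $0<b<0.44$. Then $\kappa W=2b\tau$ on the triangle, and $W=0$ elsewhere. Let $\lp\,\cdot\,\rp$ denote the average over $s\in[-\rho,\rho]$ at fixed $\tau$, and set
\[ \chi_0=\lp\chi\rp,\qquad\Theta=\lp|T|^2\rp,\qquad d\omega=\rho e^{-a\tau}d\tau . \]
Lemma~\ref{lem:bochner} and~\eqref{eqn:pencil} give
\begin{equation}
\label{eqn:start}
\int_0^2\Theta\,d\omega\leq\int_0^24b\tau(1+b\tau)\Bigl(\lp(\chi-\chi_0)^2\rp+\chi_0^2\Bigr)d\omega<\infty .
\end{equation}
We bound both terms on the right by $\Theta$. Let $T_1,T_2$ be the diagonal entries of $T$ in an $S$-orthonormal frame whose first vector is a multiple of $\partial_s$. Then
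\[ T_1^2+T_2^2\leq|T|^2,\qquad T_1+T_2=\tr(HT),\qquad(\rho^2-s^2)\chi_{ss}=\rho kT_1 . \]

\emph{Step 1: The oscillation in $s$.} For the Legendre polynomials $P_j$, the functions $(1-z^2)P_j''$ are orthogonal on $[-1,1]$ and have squared norms $(j+2)(j+1)j(j-1)\|P_j\|^2$. Since $\chi$ is even in $s$, the expansion of $\chi-\chi_0$ in $z=s/\rho$ involves only $j\geq2$. Hence
\begin{equation}
\label{eqn:fiber}
\lp(\chi-\chi_0)^2\rp\leq\frac1{24}\lp(\rho kT_1)^2\rp\leq\frac{\rho^2\bar k^2}{24}\,\Theta .
\end{equation}

\emph{Step 2: An equation for $\chi_0$.} We have $\chi_0'=\lp\chi_\tau\rp-\rho^{-1}\lp s\chi_s\rp$, and integration by parts gives $\lp s\chi_s\rp=\frac12\lp(\rho^2-s^2)\chi_{ss}\rp$. Since $\tau+\rho=2$, it follows that
\[ \lp x\cdot D\chi\rp=\lp\tau\chi_\tau+s\chi_s\rp=\tau\chi_0'+\lp kT_1\rp . \]
By~\eqref{eqn:lap}, equation~\eqref{eqn:pencil} reads $x\cdot D\chi-(1+b\tau)\chi=\frac12(T_1+T_2)$. Writing $\chi_0=\tau e^{b\tau}G$ and averaging, we obtain
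\[ \tau^2e^{b\tau}G'=\lp(\tfrac12-k)T_1+\tfrac12T_2\rp . \]
Since $0<k\leq\bar k$ and $\bar k>1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eqn:ode}
\tau^4e^{2b\tau}(G')^2\leq\bigl(\bar k^2-\bar k+\tfrac12\bigr)\Theta .
\end{equation}

\emph{Step 3: The size of $\chi_0$.} Let $\mathbb E$ denote expectation for the probability measure $e^{-V}d\tau$ on $(0,2)$ which is proportional to $\tau^3(1+b\tau)e^{2b\tau}d\omega$. Then
\[ V''\geq\frac3{\tau^2}+\frac1{\rho^2}\geq\frac{(1+3^{1/3})^3}4>3.5 . \]
Since $(A-2)t=0$, pairing~\eqref{eqn:pencil} with $t$ gives $\int\tau^2\chi_0\,d\omega=0$. Equivalently, $\mathbb E[GR]=0$, where $R=(1+b\tau)^{-1}e^{-b\tau}$.

We have $|R'|\leq0.88R$, so the Brascamp--Lieb inequality gives $\Var R\leq\frac29\mathbb E[R^2]$, that is, $\Var R\leq\frac27(\mathbb ER)^2$. The covariance of $G$ and $R$ equals $-\mathbb EG\cdot\mathbb ER$, and so $(\mathbb EG)^2\leq\frac27\Var G$. Therefore
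\[ \mathbb E[G^2]\leq\tfrac97\Var G\leq1.3\,\mathbb E\Bigl[\frac{\tau^2\rho^2}{3\rho^2+\tau^2}(G')^2\Bigr]. \]
Combining this with~\eqref{eqn:ode},
\begin{equation}
\label{eqn:base}
\int_0^2\tau(1+b\tau)\chi_0^2\,d\omega\leq1.3\int_0^2\tau(1+b\tau)\frac{\rho^2(\bar k^2-\bar k+\frac12)}{3\rho^2+\tau^2}\,\Theta\,d\omega .
\end{equation}

\emph{Step 4: Conclusion.} Inserting~\eqref{eqn:fiber} and~\eqref{eqn:base} into~\eqref{eqn:start} gives $\int\Theta\,d\omega\leq\int pr\,\Theta\,d\omega$, where
\[ p(\tau)=1.76\,\tau(1+0.44\tau),\qquad r(\tau)=\frac{\rho^2\bar k^2}{24}+1.3\,\frac{\rho^2(\bar k^2-\bar k+\frac12)}{3\rho^2+\tau^2}. \]
The function $p$ is increasing, and $r$ is decreasing by Corollary~\ref{cor:k}. The following table gives upper bounds for their values, where $\tau_{j+1}$ is the next node and the final node is $2$.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccc}
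\tau_j&0&.25&.4&.5&.6&.7&.8&.9&1&1.2&1.5\\ \hline
r(\tau_j)&1.84&1.06&.81&.68&.58&.50&.43&.36&.305&.21&.08\\
p(\tau_{j+1})&.49&.83&1.08&1.34&1.62&1.91&2.22&2.54&3.23&4.39&6.62
\end{array}
\]
In each column the product of the two bounds is less than $0.99$. Thus $pr<0.99$ on $[0,2]$, and so $\Theta=0$.

By~\eqref{eqn:fiber} and~\eqref{eqn:base}, $\chi$ vanishes on the triangle. Hence $(A-2)\chi=0$, and Lemma~\ref{lem:bochner} shows that $\chi$ is affine on $P$. Therefore $\chi=0$.
\end{proof}

\subsection{Nondegeneracy}

\begin{thm}
\label{thm:nondeg}
Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dotsb$ be the eigenvalues of $-\Delta_{-f}$ on $K_0$-invariant functions. Then $\lambda_1<2<\lambda_2$. In particular, the Wang--Zhu soliton is $K_0$-nondegenerate.
\end{thm}

\begin{proof}
We use $t$ as a test function for $\lambda_1$. Since $\Delta_ft=-2t$ and $f=-at$, we have $\Delta_{-f}t=-2t-2a|\nabla t|^2$. Hence $a\int_P|\nabla t|^2e^fdx=Z_1$, where $Z_j=Z_j(a)$, and
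\[ \lambda_1\leq\frac{Z_1/Z_0}{a\,\bigl(Z_2/Z_0-(Z_1/Z_0)^2\bigr)}. \]
Each $Z_j(c)$ is increasing for $c>0$. Evaluating~\eqref{eqn:moments} at the endpoints of~\eqref{eqn:a} gives
\[ 3.96<Z_0<3.99,\qquad Z_1<1.61,\qquad Z_2>2.57 . \]
Thus $\lambda_1<0.407/(0.43\cdot0.478)<2$.

For $\lambda_2$, we work throughout with $K_0$-invariant functions. By Lemma~\ref{lem:bochner}, each nonzero eigenvalue of $A$ is at least $2$, and the eigenfunctions with eigenvalue $2$ are affine, hence multiples of $t$. So the third eigenvalue of $A-2-\kappa W$ is positive at $\kappa=0$. It is continuous in $\kappa$, and by Proposition~\ref{prop:pencil} it does not vanish for $0<\kappa\leq1$. Hence the third eigenvalue of $A-2-W$ is positive.

Multiplication by $e^f$ is an isometry from $L^2(e^f)$ to $L^2(e^{-f})$, and it conjugates $-\Delta_{-f}$ to $A+\Delta f$. By~\eqref{eqn:soliton}, $\Delta f=|\nabla f|^2-2f\geq-W$. The min-max principle now gives $\lambda_2>2$.

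The blow-up of $\mathbb{C}P^2$ at two points has $H^1(M,T^{1,0}M)=0$, and $K_0$ contains the flow of $J\nabla f$. So Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The Two-Point Blow-Up}

We can now prove the main result.

\begin{thm}
\label{thm:main}
There is an $m_0$ such that for every real $m\geq m_0$, the manifold $M=\dP$ carries a nontrivial $K_0$-invariant quasi-Einstein SMMS $(M,g_m,e^{-\phi_m}\dvol,m)$ with $\lambda=\mu=1$. These SMMS depend analytically on $1/m$ and converge smoothly to the Wang--Zhu soliton as $m\to\infty$.
\end{thm}

\begin{proof}
Combine Theorems~\ref{thm:deform} and~\ref{thm:nondeg}. Since $\phi_m\to f$ and $f$ is not constant, $\phi_m$ is not constant for large $m$.
\end{proof}

The warped product construction recalled after~\eqref{eqn:mu} gives the following consequence.

\begin{cor}
Let $(F^m,g_F)$ be a closed Einstein manifold with $\Ric=g_F$ and dimension $m\geq m_0$. Then $g_m\oplus e^{-2\phi_m/m}g_F$ is an Einstein metric on $(\dP)\times F$ with positive scalar curvature and nonconstant warping function.
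\end{cor}

\subsection{The Conformally K\"ahler Ansatz}

The L\"u--Page--Pope metrics are conformally K\"ahler and have $J$-invariant Ricci tensor. The proposal of~\cite{BHJM,HMnum} was to seek $K_0$-invariant metrics on $\dP$ with these two properties, for all $m>1$ and in any K\"ahler class. No such metrics exist. Our computation is close to those of Maschler~\cite{Maschler}, whose classification concerns dimensions at least six.

\begin{prop}
\label{prop:no_ansatz}
Let $(g,J)$ be a $K_0$-invariant toric K\"ahler structure on $\dP$, in any K\"ahler class, and let $u>0$ and $\phi$ be $K_0$-invariant functions. Suppose that $(u^{-2}g,\phi)$ solves~\eqref{eqn:qe} with $0<|m|<\infty$, and that the Ricci tensor of $u^{-2}g$ is $J$-invariant. Then $\phi$ is constant.
\end{prop}

\begin{proof}
We compute with respect to $g$, and write $t=x_1+x_2$ in its moment coordinates. Define $v$ by $e^{-\phi}=(v/u)^m$. The tracefree part of~\eqref{eqn:qe} is (see~\cite[Section~4.2]{Case})
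\[ \Ric+(m+2)u^{-1}\nabla^2u-mv^{-1}\nabla^2v=\xi g \]
for some function $\xi$. The Ricci tensor of $u^{-2}g$ differs from $\Ric+2u^{-1}\nabla^2u$ by a multiple of $g$. Hence $\nabla^2u$ is $J$-invariant, and then so is $\nabla^2v$. It follows that $u$ and $v$ are affine in $x$, and by symmetry they are affine functions of $t$.

Let $y=u'/u$ and $z=v'/v$. Since $t$ is a Killing potential,
\[ d\Delta t=-2\Ric(\nabla t)=-2\xi\,dt+\bigl((m+2)y-mz\bigr)\,d|\nabla t|^2 . \]
Suppose that $\phi$ is not constant. Then $\zeta=\log(v/u)$ satisfies $\zeta'=z-y\neq0$ and $\zeta''=-(y+z)\zeta'$. Equation~\eqref{eqn:mu} for $(u^{-2}g,\phi)$ becomes
\[ \zeta'\Delta t+\bigl(\zeta''-2y\zeta'+m(\zeta')^2\bigr)|\nabla t|^2=u^{-2}(\mu e^{-2\zeta}-\lambda). \]
Thus $\Delta t-\bigl((m+3)y-(m-1)z\bigr)|\nabla t|^2$ is a function of $t$. Comparing this with the formula for $d\Delta t$ gives
\[ (y+z)\,d|\nabla t|^2\wedge dt=0 . \]
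Now $uv$ is a nonconstant polynomial in $t$ of degree at most two, so $y+z=(uv)'/(uv)$ has at most one zero. Hence $|\nabla t|^2$ is constant on every chord $t=\text{const}$ of the moment pentagon. One of these chords passes through the interior and joins two vertices. But $\nabla t$ vanishes at the vertices and nowhere in the interior, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is local in $1/m$. We do not know whether the family continues to all $m>1$, as the L\"u--Page--Pope family does. Proposition~\ref{prop:no_ansatz} shows that this cannot be achieved within the ansatz which describes that family. We also do not know whether every compact shrinking soliton, degenerate or not, is a limit of quasi-Einstein metrics.
\end{remark}

\end{document}
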